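\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\gon}{\mathsf{gon}}
\newcommand{\CanonTop}{\mathsf{CanonTop}}
\newcommand{\Av}{\mathsf{Av}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}[1]{B^{(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Canonical topplings on product graphs]{Canonical topplings on product graphs --- The gonality of hypercubes, grids and rook graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the divisorial gonality of every Cartesian product of trees, cycles and complete multipartite graphs. In particular, the $r$-dimensional hypercube has gonality $2^{r-1}$, as conjectured by van Dobben de Bruyn and Gijswijt. These values follow from a lower bound for arbitrary products of connected simple graphs: a product with $N$ vertices has gonality at least $\rho N$, where $\rho$ is the least ratio of edge-connectivity to number of vertices among the factors. The bound persists in every connected graph containing a subdivision of the product. The proof applies the canonical toppling of the Abelian sandpile model to configurations that need not be recurrent.
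\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we prove a lower bound on the gonality of an arbitrary Cartesian product of connected simple graphs, and use it to compute the gonality of hypercubes, grids, tori and rook graphs of every dimension. The gonality of a graph, introduced by Baker~\cite{baker}, is the least number of chips that can be placed on it so that a chip can be brought to any prescribed vertex by chip-firing moves, leaving no vertex in debt (see Section~\ref{sec:defs} for definitions).

On the hypercube $Q_r$ it suffices to put one chip on each vertex of a facet. Van Dobben de Bruyn and Gijswijt~\cite{dg} conjectured that this is optimal, so that $Q_r$ has gonality $2^{r-1}$. Their lower bound, the treewidth, is only of order $2^r/\sqrt r$ here~\cite{ck}, and to our knowledge the conjecture had been confirmed only for $r\le5$~\cite{uniform}. Van Dobben de Bruyn~\cite{thesis} also conjectured that the gonality of a three-dimensional grid is the product of its two shortest sides. We prove both conjectures as special cases of one inequality. If $G_1,\dots,G_r$ are connected simple graphs, and $G_i$ has $n_i\ge2$ vertices and edge-connectivity $\lambda(G_i)$, then
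$$
\gon(G_1\cp\cdots\cp G_r)\ \ge\ n_1\cdots n_r\cdot\min_i\frac{\lambda(G_i)}{n_i}.
$$
Equality holds whenever the minimum is attained by a tree, a cycle or a complete multipartite graph, whatever the other factors are.

Our argument is related to the work of Dukes, Selig, Smith and Steingr\'imsson~\cite{dsss} on the Abelian sandpile model (ASM) on Ferrers graphs. They attach to each recurrent configuration its \emph{canonical toppling}, an ordered partition of the vertices, and describe the configuration by two inequalities at each vertex, which say that the vertex is unstable when its block is reached and stable before that. The same inequalities appear here for configurations that need not be recurrent, and we let the sink vary. If the toppling reaches every vertex, the first inequality shows that no chip can be brought to the sink. If it stops early, the second bounds the edge boundary of the set of toppled vertices by the number of chips. By an induction on the slices of the product, we show that when there are too few chips some canonical toppling reaches more than three quarters of the vertices. A suitable preliminary rearrangement of the chips then forces it to reach all of them.

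The remaining sections are arranged as follows. Section~\ref{sec:defs} contains definitions and an account of earlier results. In Section~\ref{sec:canontop} we define the canonical toppling of a divisor and treat its two possible outcomes. In Section~\ref{sec:aval} we prove an isoperimetric inequality for products and use it to find a large avalanche, in Theorem~\ref{thm:aval}. In Section~\ref{sec:gon} we combine these results to obtain the lower bound, in Theorem~\ref{thm:main}, and deduce the exact values.

\section{Definitions and Background}\label{sec:defs}

\subsection{Product graphs}\label{sec:prod}

Graphs are finite and loopless, and may have multiple edges unless they are called simple. Let $\Gamma$ be a connected graph and $A\subseteq V(\Gamma)$. We write $\partial A$, or $\partial_\Gamma A$, for the set of edges with exactly one end in $A$, and $e(w,A)$ for the number of edges joining a vertex $w$ to $A$. The \emph{edge-connectivity} $\lambda(\Gamma)$ is the least value of $|\partial A|$ over nonempty proper subsets $A$. For a real number $x$ we put $x^+=\max\{x,0\}$.

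The \emph{Cartesian product} $G_1\cp\cdots\cp G_r$ has vertex set $V(G_1)\times\cdots\times V(G_r)$. Two vertices are adjacent if they differ in exactly one coordinate $i$, and their $i$th coordinates are adjacent in $G_i$. Throughout, the factors are connected simple graphs with at least two vertices, and the product of no factors is a single vertex.

\begin{definition}\label{def:rho}
Let $0<\rho<1$. A \emph{$\rho$-product} is a graph $X=G_1\cp\cdots\cp G_r$, with $r\ge0$, such that $\lambda(G_i)\ge\rho\,|V(G_i)|$ for all $i$. We always write $N=|V(X)|$.
\end{definition}

A connected simple graph on $n\ge2$ vertices has $1\le\lambda\le n-1$. So every product with $r\ge1$ is a $\rho$-product for $\rho=\min_i\lambda(G_i)/|V(G_i)|$.

If $r\ge1$ we write $X=H\cp G$, where $G=G_r$ and $H$ is the $\rho$-product of the other factors, and we put $n=|V(G)|$ and $h=|V(H)|$, so that $N=hn$. For $j\in V(G)$, the \emph{slice} $H_j$ is the copy of $H$ on the vertices with last coordinate $j$. Edges that lie in no slice are \emph{vertical}. For $A\subseteq V(X)$ we set $A_j=\{x\in V(H):(x,j)\in A\}$, and $i\sim j$ means that $i$ and $j$ are adjacent in $G$.

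\begin{example}
The hypercube $Q_r$ is the product of $r$ copies of $K_2$, and we write its vertices as binary words. It is a $\frac12$-product, whose two slices are copies of $Q_{r-1}$. Products of paths are called \emph{grids}, products of cycles \emph{tori}, and products of complete graphs \emph{rook graphs}.
\end{example}

\subsection{Divisors and gonality}\label{sec:div}

We follow~\cite{bn,baker}. A \emph{divisor} on a connected graph $\Gamma$ is a function $D:V(\Gamma)\to\mathbb Z$, and $D(w)$ is the number of \emph{chips} on $w$. Its \emph{degree} $\deg D$ is the sum of its values, and it is \emph{effective} if no value is negative. For $f:V(\Gamma)\to\mathbb Z$ let
$$
\Delta f(w)=\sum_{wu\in E(\Gamma)}\big(f(w)-f(u)\big).
$$
The divisors $D-\Delta f$ are said to be \emph{equivalent} to $D$, and they all have the same degree. Passing from $D$ to $D-\Delta\one_A$, where $\one_A$ is the indicator function of $A$, is called \emph{firing} $A$. It sends one chip out of $A$ along each edge of $\partial A$. If $D$ and $D-\Delta\one_A$ are both effective we say that $A$ \emph{can fire from} $D$.

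\begin{definition}
A divisor $D$ has \emph{positive rank} if $D-\one_{\{v\}}$ is equivalent to an effective divisor for every vertex $v$. The \emph{gonality} $\gon(\Gamma)$ is the least degree of a divisor of positive rank.
\end{definition}

Every divisor of positive rank is equivalent to an effective one, so only effective divisors need be considered. For products there is a well-known upper bound.

\begin{prop}[\cite{am}]\label{pro:upper}
If $X=G_1\cp\cdots\cp G_r$, then $\gon(X)\le\gon(G_i)\,N/|V(G_i)|$ for every $i$.
\end{prop}

\begin{proof}
Let $\pi$ be the projection onto $G_i$. We have $\Delta(f\circ\pi)=(\Delta f)\circ\pi$, so the map $D\mapsto D\circ\pi$ preserves equivalence. It therefore takes divisors of positive rank to divisors of positive rank, and it multiplies degrees by $N/|V(G_i)|$.
\end{proof}

Lower bounds are harder to come by. The main general ones are the treewidth~\cite{dg} and its refinement, the scramble number~\cite{hjjs}. Bounds in terms of expansion are given in~\cite{dj}. The gonality has been computed for a number of families of products.
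\begin{itemize}
\item Two-dimensional grids~\cite{thesis,dg}, and products of a tree with a tree or a complete graph~\cite{am}.
\item Products of a cycle with a path or a cycle~\cite{hjjs}.
\item Two-dimensional rook graphs~\cite{speeter}.
\item Many products of two graphs satisfying connectivity conditions~\cite{eehjmw}. The authors bound the scramble number of such a product from below, and also cover some products with three factors.
\item The hypercubes $Q_4$ and $Q_5$~\cite{uniform}, again by means of scrambles.
\end{itemize}
The bound proved here applies to any number of factors, of any relative sizes.

\subsection{The sandpile model}\label{sec:ASM}

In the ASM, one vertex $v$ of $\Gamma$ is the \emph{sink}, and a \emph{configuration} $c$ gives a number of grains to each of the other vertices. A vertex $w\ne v$ is \emph{unstable} if $c(w)\ge\deg(w)$, and it \emph{topples} by passing one grain along each of its edges. By Dhar's burning criterion~\cite{dhar}, a configuration with no unstable vertex is \emph{recurrent} precisely when toppling the sink makes all the other vertices topple in turn.

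To an effective divisor $D$ we associate the configuration
\begin{equation}\label{eq:dual}
c(w)=\deg(w)-1-D(w),
\end{equation}
in which we allow negative values. Thus chips are grains that are missing from the maximal stable configuration. This correspondence is the one between reduced divisors and recurrent configurations in~\cite{bn}.

\section{Canonical topplings and divisors of positive rank}\label{sec:canontop}

Canonical topplings were defined for complete bipartite graphs by Dukes and Le Borgne~\cite{dlb} and for Ferrers graphs in~\cite{dsss}. They consist of the rounds of Dhar's algorithm when all unstable vertices are toppled simultaneously. Consider the configuration~\eqref{eq:dual}, and suppose that each vertex of a set $A$ has toppled once. Then a vertex $w\notin A$ is unstable if and only if $e(w,A)>D(w)$. This leads to the following definition.

\begin{definition}\label{def:canontop}
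Let $D$ be an effective divisor on $\Gamma$ and let $v$ be a vertex. Put $\B0=\{v\}$. For $i\ge1$, write $\B{<i}=\B0\cup\cdots\cup\B{i-1}$ and put
\begin{equation}\label{eq:block}
\B i=\big\{w\notin\B{<i}\ :\ e(w,\B{<i})>D(w)\big\}.
\end{equation}
The \emph{canonical toppling} $\CanonTop(D,v)$ is the sequence $(\B0,\B1,\dots)$, stopped before its first empty block. The union of its blocks is the \emph{avalanche} $\Av(D,v)$.
\end{definition}

\begin{example}\label{ex:canontop}
Let $D$ be the divisor on $Q_3$ with one chip on each of $100$, $010$ and $001$. Then $\CanonTop(D,000)=(\{000\})$, whereas
$$
\CanonTop(D,111)=\big(\{111\},\{011,101,110\},\{100,010,001\},\{000\}\big).
$$
So the avalanche may be a single vertex or the whole graph, depending on the sink.
\end{example}

The next two lemmas deal with the two ways in which a canonical toppling can end. Both are standard consequences of Dhar's algorithm (see~\cite{bn,dg}), and we include the short proofs.

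\begin{lemma}\label{lem:stop}
Every vertex $w\notin\Av(D,v)$ satisfies $e(w,\Av(D,v))\le D(w)$. Consequently the complement of $\Av(D,v)$ can fire from $D$.
\end{lemma}

\begin{proof}
The inequality says that $w$ does not belong to the first empty block. When the complement is fired, such a vertex $w$ loses $e(w,\Av(D,v))$ chips, and no vertex of the avalanche loses any.
\end{proof}

\begin{lemma}\label{lem:complete}
If $D(v)=0$ and $\Av(D,v)=V(\Gamma)$, then $D$ does not have positive rank.
\end{lemma}

\begin{proof}
Let $f:V(\Gamma)\to\mathbb Z$. Among the vertices at which $f$ attains its maximum, choose $w$ in the earliest possible block $\B i$. We show that $D-\one_{\{v\}}-\Delta f$ is negative at $w$. If $i=0$, then $w=v$, and this follows from $D(v)=0$ and $\Delta f(v)\ge0$. If $i\ge1$, then $f(u)\le f(w)-1$ for all $u\in\B{<i}$. Hence $\Delta f(w)\ge e(w,\B{<i})>D(w)$ by~\eqref{eq:block}.
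\end{proof}

\begin{remark}
Suppose that $\Gamma$ is bipartite and that the avalanche is the whole graph. The inequality in~\eqref{eq:block} then says that $c(w)$ is at least the number of neighbors of $w$ in later blocks. These numbers form the minimal recurrent configuration that is associated to $c$ in~\cite{dsss}, and it is this configuration that obstructs positive rank in Lemma~\ref{lem:complete}. Lemma~\ref{lem:stop} corresponds to the opposite inequality, which in~\cite{dsss} bounds the decorations of a tableau. For general graphs, both inequalities go back to Majumdar and Dhar~\cite{md}.
\end{remark}

\section{Edge boundaries and large avalanches in product graphs}\label{sec:aval}

The goal of this section is Theorem~\ref{thm:aval}, which finds an avalanche covering more than three quarters of a product. We fix $\rho\in(0,1)$ and set
$$
\kappa=\max\Big\{4\rho,\ \frac{\rho}{1-\rho}\Big\},\qquad
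\varphi(x)=\min\{\kappa x,\ \rho,\ \kappa(1-x)\}\quad(0\le x\le1).
$$
We also put $\psi(x)=\min\{4x,1,4(1-x)\}$. Then $\varphi\ge\rho\psi$, with equality when $\rho\le\frac34$.

\subsection{An isoperimetric inequality}\label{sec:iso}

We begin with two elementary lemmas.

\begin{lemma}\label{lem:levels}
Let $G$ be a connected graph with at least two vertices, and let $(a_j)_{j\in V(G)}$ be real numbers. Then
$$
\sum_j\sum_{i\sim j}(a_i-a_j)^+=\sum_{ij\in E(G)}|a_i-a_j|\ \ge\ \lambda(G)\big(\max_j a_j-\min_j a_j\big).
$$
\end{lemma}

\begin{proof}
The middle sum is the integral over $t$ of $|\partial\{j:a_j>t\}|$. For $\min_j a_j\le t<\max_j a_j$ the set $\{j:a_j>t\}$ is nonempty and proper, so the integrand is at least $\lambda(G)$.
\end{proof}

\begin{lemma}\label{lem:chord}
If $a_1,\dots,a_n$ lie in $[\alpha,\beta]\subseteq[0,1]$ and have mean $\bar a$, then
$$
\psi(\bar a)\le\frac1n\sum_{j}\psi(a_j)+\beta-\alpha.
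$$
\end{lemma}

\begin{proof}
We may assume that $L=\beta-\alpha$ is positive. Let $\ell$ be the affine function that agrees with $\psi$ at $\alpha$ and $\beta$. Since $\psi$ is concave, $\frac1n\sum_j\psi(a_j)\ge\ell(\bar a)$. So it suffices to show that $\psi-\ell\le L$ on $[\alpha,\beta]$. This function is piecewise linear and vanishes at both ends, so we need only check the points $\frac14$ and $\frac34$, when they lie inside the interval. By the symmetry $x\mapsto1-x$ it is enough to consider $\frac14$.

Suppose that $\alpha<\frac14<\beta$, and put $p=\frac14-\alpha$ and $q=(\beta-\frac34)^+$. Then $\psi(\alpha)=1-4p$ and $\psi(\beta)=1-4q$, which gives
$$
\psi(\tfrac14)-\ell(\tfrac14)=\frac{4p(L-p+q)}{L}.
$$
This is at most $L$ if and only if $4pq\le(L-2p)^2$, which is clear when $q=0$. If $q>0$, then $L=\frac12+p+q$. As $p\le\frac14$, we get $L-2p\ge p+q$, and so $(L-2p)^2\ge(p+q)^2\ge4pq$.
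\end{proof}

\begin{prop}\label{pro:iso}
If $X$ is a $\rho$-product and $A\subseteq V(X)$, then $|\partial A|\ge N\varphi(|A|/N)$. In particular,
\begin{equation}\label{eq:gap}
|\partial A|<\rho N\quad\Longrightarrow\quad |A|<\tfrac14N\ \mbox{ or }\ |A|>\tfrac34N.
\end{equation}
\end{prop}

\begin{proof}
Put $x=|A|/N$. We first show that $|\partial A|\ge\rho N\psi(x)$, by induction on the number $r$ of factors. If $r=0$ then $x\in\{0,1\}$ and $\psi(x)=0$. Otherwise write $X=H\cp G$ and $a_j=|A_j|/h$, so that $x$ is the mean of the $a_j$. For each edge $ij$ of $G$, at least $h|a_i-a_j|$ vertical edges between $H_i$ and $H_j$ belong to $\partial A$. The induction hypothesis and Lemmas~\ref{lem:levels} and~\ref{lem:chord} now give
$$
|\partial A|\ \ge\ \rho h\sum_j\psi(a_j)+\rho hn\big(\max_ja_j-\min_ja_j\big)\ \ge\ \rho N\psi(x).
$$
This proves the inequality when $\rho\le\frac34$.

Now let $\rho>\frac34$, so that $\kappa=\rho/(1-\rho)$, and let $r\ge1$. Write $\sigma(\Gamma)$ for the second smallest Laplacian eigenvalue of $\Gamma$. We use three facts due to Fiedler~\cite{fiedler}: a simple graph with $n$ vertices and minimum degree $\delta$ has $\sigma\ge2\delta-n+2$; the value of $\sigma$ on a Cartesian product is the least of its values on the factors; and $|\partial A|\ge\sigma(X)Nx(1-x)$.

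A factor with $n$ vertices has $\rho n\le\lambda\le\delta\le n-1$. Hence $n\ge1/(1-\rho)$, and the factor satisfies
$$
\sigma\ \ge\ (2\rho-1)n+2\ \ge\ \frac{2\rho-1}{1-\rho}+2\ =\ \frac1{1-\rho}.
$$
Therefore $|\partial A|\ge Nx(1-x)/(1-\rho)$. By complementation we may assume that $x\le\frac12$. The last bound is at least $N\kappa x$ if $x\le1-\rho$, and at least $N\rho$ if $1-\rho\le x\le\frac12$, as required.

Finally, \eqref{eq:gap} holds because $\varphi=\rho$ on $[\frac14,\frac34]$.
\end{proof}

\begin{remark}
For grids with equal sides, and so for hypercubes, the bound $|\partial A|\ge\rho N\psi(x)$ follows from the edge-isoperimetric inequality of Bollob\'as and Leader~\cite{bl}. We have given a direct proof since we need it for arbitrary factors.
\end{remark}

\subsection{Finding a large avalanche}\label{sec:large}

To handle subdivisions later on, we allow some edges to be blocked.

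\begin{definition}\label{def:closed}
Let $D$ be an effective divisor on $X$ and let $F\subseteq E(X)$. A set $S\subseteq V(X)$ is \emph{$(D,F)$-closed} if each vertex $w\notin S$ is joined to $S$ by at most $D(w)$ edges not in $F$.
\end{definition}

By Lemma~\ref{lem:stop}, avalanches of $D$ are $(D,\emptyset)$-closed. Summing over the vertices outside a $(D,F)$-closed set $S$ gives
\begin{equation}\label{eq:closed}
|\partial S|\le\deg D+|F|.
\end{equation}

\begin{theorem}\label{thm:aval}
Let $X$ be a $\rho$-product, let $D$ be an effective divisor on $X$, and let $F\subseteq E(X)$. If $\deg D+|F|<\rho N$, then there is a vertex $v$ with $D(v)=0$ such that every $(D,F)$-closed set containing $v$ has more than $\frac34N$ vertices.
\end{theorem}

\begin{proof}
We use induction on the number $r$ of factors. If $r=0$, then $\deg D<\rho<1$, and we take $v$ to be the only vertex. Otherwise write $X=H\cp G$. For $j\in V(G)$, let $hc_j$ be the number of chips on the slice $H_j$ plus the number of edges of $F$ inside $H_j$. Choose $k$ so that $m=c_k$ is the smallest of the $c_j$. Since $\sum_jc_j<\rho n$, we have $m<\rho$. The induction hypothesis therefore applies to $H_k$ and the restrictions of $D$ and $F$, and it gives a vertex $v$ of $H_k$ with $D(v)=0$. We show that $v$ has the required property in $X$.

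Let $S$ be a $(D,F)$-closed set containing $v$, and put $s_j=|S_j|/h$. The part of $S$ in $H_k$ is closed for the restrictions of $D$ and $F$, so $s_k>\frac34$. Applying \eqref{eq:closed} and Proposition~\ref{pro:iso} in $H_k$ gives $\varphi(s_k)\le m$. Both $\rho$ and $\kappa s_k$ exceed $m$, so $\kappa(1-s_k)\le m$. That is,
\begin{equation}\label{eq:top}
s_k\ge1-\varepsilon,\qquad\mbox{where }\ \varepsilon=m/\kappa.
\end{equation}

Let $hd_j$ be $hc_j$ plus the number of vertical edges of $F$ that join $S$ to a vertex of $H_j$ outside $S$. No edge of $F$ is counted for two values of $j$, so
\begin{equation}\label{eq:budget}
\sum_jd_j<\rho n,\qquad\mbox{and}\qquad d_j\ge m\ \mbox{ for all }j.
\end{equation}
The number of edges joining $S$ to the vertices of $H_j$ outside $S$ is $|\partial_HS_j|+\sum_{i\sim j}|S_i\setminus S_j|$. As $S$ is closed, this number is at most $hd_j$. Proposition~\ref{pro:iso}, applied to $H$, thus gives
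\begin{equation}\label{eq:slice}
d_j\ \ge\ \varphi(s_j)+\sum_{i\sim j}(s_i-s_j)^+ .
\end{equation}

Suppose for a contradiction that $|S|\le\frac34N$. By \eqref{eq:closed} and \eqref{eq:gap} we then have $|S|<\frac14N$, so the mean of the $s_j$ is less than $\frac14$. Let $\alpha=\min_js_j$, so that $\alpha<\frac14$. We distinguish two cases, and in each we contradict~\eqref{eq:budget}.

First suppose that $\alpha\ge\varepsilon$. At least half of the $s_j$ are at most $\frac12$, and for these $\varphi(s_j)\ge\rho\psi(s_j)\ge4\rho\alpha$. We sum~\eqref{eq:slice} over $j$, and use Lemma~\ref{lem:levels}, the inequality $\lambda(G)\ge\rho n$ and~\eqref{eq:top}. This gives
$$
\sum_jd_j\ \ge\ 2\rho n\alpha+\rho n(s_k-\alpha)\ \ge\ \rho n(1+\alpha-\varepsilon)\ \ge\ \rho n,
$$
a contradiction.

Now suppose that $\alpha<\varepsilon$, and put $\theta=\max\{m,\varepsilon\}$. From $\kappa\ge4\rho$ we get $2\rho\varepsilon\le m$, and from $\kappa\ge\rho/(1-\rho)$ we get $\rho(\varepsilon+m)\le m$. Thus
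\begin{equation}\label{eq:theta}
\rho(\varepsilon+\theta)\le m.
\end{equation}
As $m<\rho$, this implies that $\theta<1-\varepsilon$. Let $g_j$ be the point of the interval $[\theta,1-\varepsilon]$ nearest to $s_j$. The largest of the $g_j$ is $1-\varepsilon$, by~\eqref{eq:top}, and the smallest is $\theta$, since $\alpha<\theta$. We claim that, for all $j$,
\begin{equation}\label{eq:clip}
d_j\ \ge\ m+\sum_{i\sim j}(g_i-g_j)^+ .
\end{equation}

If the sum in~\eqref{eq:clip} is zero, the claim is part of~\eqref{eq:budget}. Otherwise some neighbor $i$ of $j$ has $g_i>g_j$. Then $s_j<1-\varepsilon$, and so $g_j=s_j+(\theta-s_j)^+$. Every such neighbor has $g_i>\theta$, hence $s_i\ge g_i$, and therefore
$$
s_i-s_j\ \ge\ (g_i-g_j)+(\theta-s_j)^+ .
$$
By~\eqref{eq:slice}, the claim will follow once we show that $\varphi(s_j)+(\theta-s_j)^+\ge m$. We check the three expressions in the definition of $\varphi$. We have $\rho>m$ and $\kappa(1-s_j)\ge\kappa\varepsilon=m$. The function $\kappa s+(\theta-s)^+$ is affine on $[0,\theta]$ and increasing for $s\ge\theta$. Its values at $0$ and $\theta$ are $\theta\ge m$ and $\kappa\theta\ge m$, so it is at least $m$ for all $s\ge0$. This proves~\eqref{eq:clip}.

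Summing~\eqref{eq:clip} over $j$, and using Lemma~\ref{lem:levels} and~\eqref{eq:theta}, we obtain
$$
\sum_jd_j\ \ge\ nm+\rho n(1-\varepsilon-\theta)\ \ge\ \rho n.
$$
This again contradicts~\eqref{eq:budget}, and so $|S|>\frac34N$.
\end{proof}

\begin{remark}
For hypercubes the two cases are not needed. A set containing more than three quarters of one of the two slices contains more than a quarter of all vertices, and \eqref{eq:gap} applies at once. For a large factor $G$, a single slice is a negligible part of the product, and the proof relies on $H_k$ being a slice with the smallest value of $c_j$.
\end{remark}

\begin{example}
In terms of the ASM, the case $F=\emptyset$ of Theorem~\ref{thm:aval} concerns stable configurations on all $N$ vertices that are fewer than $\rho N$ grains short of the maximal one. It says that adding one grain at a suitable vertex makes more than three quarters of the vertices topple. The constant $\rho$ cannot be increased in general. On $Q_r$, let $D$ have one chip on each word of odd weight, so that $\deg D=\frac12N$. Then $\Av(D,v)=\{v\}$ for every $v$ with $D(v)=0$.
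\end{example}

\section{The gonality of product graphs}\label{sec:gon}

\subsection{Centered divisors and the lower bound}\label{sec:centered}

In this subsection $X$ is a $\rho$-product and $\Gamma$ is a connected graph that \emph{contains a subdivision} of $X$. This means that $V(X)\subseteq V(\Gamma)$, and that each edge $xw$ of $X$ is represented by a path $P_{xw}$ from $x$ to $w$ in $\Gamma$. These paths share no edges, and their interiors are disjoint from each other and from $V(X)$. The main case is $\Gamma=X$.

For $A\subseteq V(\Gamma)$ put $\mu(A)=|A\cap V(X)|/N$. If an edge of $X$ has exactly one end in $A$, then its path contains an edge of $\partial_\Gamma A$. So~\eqref{eq:gap} gives
\begin{equation}\label{eq:gap2}
|\partial_\Gamma A|<\rho N\quad\Longrightarrow\quad\mu(A)<\tfrac14\ \mbox{ or }\ \mu(A)>\tfrac34.
\end{equation}

\begin{definition}
An effective divisor $D$ on $\Gamma$ is \emph{centered} if no nonempty set $A$ with $\mu(A)<\frac14$ can fire from $D$.
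\end{definition}

The choice of an extremal member of an equivalence class, and the use of level sets in the next proof, follow the arguments of~\cite{dg,hjjs}. Assigning a small side to every small cut, as in~\eqref{eq:gap2}, is the idea behind the tangles of Robertson and Seymour~\cite{rs}.

\begin{lemma}\label{lem:center}
Every effective divisor $D$ on $\Gamma$ with $\deg D<\rho N$ is equivalent to a centered divisor.
\end{lemma}

\begin{proof}
Call $f:V(\Gamma)\to\mathbb Z_{\ge0}$ \emph{admissible} if $D-\Delta f$ is effective. If $f$ is admissible and $A=\{w:f(w)>t\}$ for an integer $t$, then
$$
\sum_{\substack{wu\in\partial A\\ w\in A}}\big(f(w)-f(u)\big)=\sum_{w\in A}\Delta f(w)\le\sum_{w\in A}D(w)\le\deg D.
$$
Each term on the left is at least $1$. It follows that the values of $f$ at adjacent vertices differ by at most $\deg D$. Taking $t=0$, it also follows that the support of $f$ satisfies $|\partial\,\supp(f)|\le\deg D<\rho N$.

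Let $\mathcal F$ be the set of admissible $f$ with $\mu(\supp(f))<\frac14$. It contains the zero function. It is finite, because $\Gamma$ is connected and every member of $\mathcal F$ vanishes somewhere. Choose $f\in\mathcal F$ with the largest sum of values. We claim that $D-\Delta f$ is centered.

Suppose that a nonempty set $A$ with $\mu(A)<\frac14$ can fire from $D-\Delta f$. Then $f'=f+\one_A$ is admissible, and $\mu(\supp(f'))<\frac12$. We saw above that $|\partial\,\supp(f')|<\rho N$, so~\eqref{eq:gap2} improves this to $\mu(\supp(f'))<\frac14$. Thus $f'\in\mathcal F$, contrary to the choice of $f$.
\end{proof}

\begin{example}
Put three chips on the vertex $000$ of $Q_3$. No canonical toppling from another vertex reaches $000$, so Lemma~\ref{lem:complete} cannot be applied. This divisor is not centered, since $\{000\}$ can fire. Firing it gives the divisor of Example~\ref{ex:canontop}, which is centered, and whose avalanche from $111$ is the whole cube.
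\end{example}

We now come to the main result of the paper.

\begin{theorem}\label{thm:main}
Let $r\ge1$, and let $G_1,\dots,G_r$ be connected simple graphs, where $G_i$ has $n_i\ge2$ vertices. If $\Gamma$ is $G_1\cp\cdots\cp G_r$, or any connected graph containing a subdivision of it, then
$$
\gon(\Gamma)\ \ge\ n_1\cdots n_r\cdot\min_{1\le i\le r}\frac{\lambda(G_i)}{n_i}.
$$
\end{theorem}

\begin{proof}
Let $\rho$ be the minimum in the statement, so that $X=G_1\cp\cdots\cp G_r$ is a $\rho$-product. Let $D$ be an effective divisor on $\Gamma$ with $\deg D<\rho N$. We must show that $D$ does not have positive rank, and by Lemma~\ref{lem:center} we may assume that $D$ is centered.

Let $D_0$ be the restriction of $D$ to $V(X)$. Let $F$ be the set of edges $xw$ of $X$ for which some interior vertex of $P_{xw}$ carries a chip. Then $\deg D_0+|F|\le\deg D<\rho N$. Let $v$ be the vertex that Theorem~\ref{thm:aval} gives for $D_0$ and $F$, so that $D(v)=0$, and consider the avalanche $T=\Av(D,v)$ in $\Gamma$.

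We check that $S=T\cap V(X)$ is $(D_0,F)$-closed. Let $w\in V(X)\setminus S$, and let $xw$ be an edge of $X$ with $x\in S$ and $xw\notin F$. By Lemma~\ref{lem:stop}, a vertex with no chips belongs to $T$ as soon as one of its neighbors does. So all interior vertices of $P_{xw}$ are in $T$, and the last edge of $P_{xw}$ joins $T$ to $w$. Different edges $xw$ give different last edges. The number of such edges $xw$ is therefore at most $e(w,T)$, which is at most $D(w)$ by Lemma~\ref{lem:stop}.

Since $v\in S$, Theorem~\ref{thm:aval} gives $\mu(T)>\frac34$. The complement $A$ of $T$ thus has $\mu(A)<\frac14$, and it can fire from $D$ by Lemma~\ref{lem:stop}. As $D$ is centered, $A$ is empty. Hence $\Av(D,v)=V(\Gamma)$, and Lemma~\ref{lem:complete} shows that $D$ does not have positive rank.
\end{proof}

\subsection{Exact values}\label{sec:exact}

Theorem~\ref{thm:main} and Proposition~\ref{pro:upper} together give the following.

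\begin{corollary}\label{cor:exact}
With the notation of Theorem~\ref{thm:main}, suppose that $\lambda(G_i)/n_i$ is smallest for $i=k$, and that $\gon(G_k)=\lambda(G_k)$. Then
$$
\gon(G_1\cp\cdots\cp G_r)=\lambda(G_k)\prod_{i\ne k}n_i .
$$
\end{corollary}

The condition $\gon=\lambda$ holds for trees, where both numbers are $1$, and for cycles, where both are $2$. It also holds for a complete multipartite graph with $n$ vertices, at least two parts, and a largest part of size $a$. Such a graph has diameter at most two, so its edge-connectivity equals its minimum degree $n-a$~\cite{plesnik}. One chip on each vertex outside a largest part is a divisor of positive rank, since a vertex of that part receives a chip when all other vertices are fired. Hence $\gon\le n-a$, and the reverse inequality is the case $r=1$ of Theorem~\ref{thm:main}. Corollary~\ref{cor:exact} therefore determines the gonality of every product of graphs from these three families. We record the principal cases.

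\begin{corollary}\label{cor:families}
Let $r\ge1$ and $2\le n_1\le\cdots\le n_r$.
\begin{enumerate}
\item[(a)] The hypercube $Q_r$ has gonality $2^{r-1}$.
\item[(b)] A product of trees with $n_1,\dots,n_r$ vertices, and in particular the $n_1\times\cdots\times n_r$ grid, has gonality $n_1\cdots n_{r-1}$.
\item[(c)] If $n_1\ge3$, the torus $C_{n_1}\cp\cdots\cp C_{n_r}$ has gonality $2n_1\cdots n_{r-1}$.
\item[(d)] The rook graph $K_{n_1}\cp\cdots\cp K_{n_r}$ has gonality $(n_1-1)n_2\cdots n_r$.
\end{enumerate}
\end{corollary}

Part (a) is the conjecture of~\cite{dg}, and part (b) for grids with $r=3$ is the conjecture of~\cite{thesis}. Part (d) extends the theorem of Speeter~\cite{speeter} from two factors to any number.

\begin{example}
Let $P_n$ be the path with $n$ vertices. The graph $P_3\cp C_7\cp K_4$ has $84$ vertices, and its factors have ratios $\frac13$, $\frac27$ and $\frac34$, so its gonality is $24$. The Petersen graph has ratio $\frac3{10}$, which exceeds the ratio $\frac14$ of $P_4$. So the product of $P_4$ with $k$ copies of the Petersen graph has gonality $10^k$.
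\end{example}

When the condition in Corollary~\ref{cor:exact} fails we do not in general obtain the exact value, but we still obtain the order of growth of the gonality of powers. If $G$ is a connected simple graph with $n\ge2$ vertices, then its $r$th Cartesian power has gonality between $\lambda(G)n^{r-1}$ and $\gon(G)n^{r-1}$.

\subsection{Subdivisions and metric graphs}\label{sec:metric}

The \emph{stable divisorial gonality} of a graph is the least gonality of any of its subdivisions. As Theorem~\ref{thm:main} covers subdivisions, the numbers in Corollaries~\ref{cor:exact} and~\ref{cor:families} are also the stable divisorial gonalities of these products. It is shown in~\cite{dg} that, for any assignment of positive real lengths to the edges of a graph, the divisorial gonality of the resulting metric graph is at least the gonality of some subdivision. The bound of Theorem~\ref{thm:main} therefore holds for metric graphs as well, whatever the edge lengths.

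The value in Corollary~\ref{cor:families}(d) coincides with Lazarsfeld's lower bound~\cite{laz} for the gonality of a smooth complex complete intersection curve of degrees $n_1,\dots,n_r$. This is natural, since the rook graph is the dual graph of the curve cut out by $r$ general unions of $n_1,\dots,n_r$ hyperplanes in $\mathbb P^{r+1}$. Baker's specialization lemma~\cite{baker} transfers lower bounds from graphs to curves, and not in the other direction, so the statement for graphs does not follow from the one for curves.

\end{document}
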